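\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\OO{\mathcal O}
\def\PSL{{\rm PSL}(2,\mathbb R)}
\def\GL{{\rm GL}(4,\mathbb C)}

\begin{document}

\title[Factoring discrete representations]
{A short proof of the factorization theorem for Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Liang's factorization theorem for homomorphisms
from a finitely generated group to Fuchsian groups. As in his work, it follows
that the discrete representations of such a group into $\PSL$ factor through
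finitely many amalgams of 2-orbifold groups with virtually cyclic abelian groups.
The main tools are the area bound for hyperbolic triangles, the pigeonhole
principle and Hilbert's basis theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A representation into $\PSL$ is \emph{discrete} if its image is discrete; it need
not be faithful. The discrete representations of one finitely generated group can
have infinitely many non-isomorphic images, since the quotient orbifolds can have
cone points of arbitrarily large order. Liang \cite{Liang} showed that finitely
many groups nevertheless account for all of them. We state his result here in
brief, and in full as Theorem~\ref{t:finite}.

\begin{theorem}[Liang]\label{t:intro1}
For every finitely generated group $G$ there are finitely many groups, each a
hyperbolic 2-orbifold group amalgamated with finitely many virtually cyclic
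abelian groups, such that every discrete representation $G\to\PSL$ factors
through one of them.
\end{theorem}

The substance of this statement is a factorization theorem, which allows cone
points of large order to be traded for punctures. We prove it in the following
form (see Theorem~\ref{t:main}).

\begin{theorem}\label{t:intro2}
For every finitely generated group $G$ there are integers $N$ and $q$ with the
following property. In an orientable hyperbolic 2-orbifold of finite type, choose
any cone points of orders $n_j\ge N$ and replace them by punctures, with
peripheral elements $u_j$. Then every homomorphism from $G$ to the original
orbifold group lifts to the group obtained from the punctured orbifold group by
adjoining, for each $j$, a $q$-th root of $u_j^{n_j}$ that commutes with $u_j$.
\end{theorem}

Liang's proof studies limit groups acting on $\R$-trees. It uses the Rips
machine, a splitting construction of Groves, Manning and Wilton, acylindrical
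accessibility and a relative version of Sela's shortening argument. None of these
is needed here, and we use no result of \cite{Liang}.

The closest antecedent of our argument is the work of Agol and Liu \cite{AL} on
maps from finitely presented groups to 3-manifold groups. They introduced Dehn
extensions and their description by mapping cylinders. Developing ideas of Cooper
and White, they used the bounded area of a presentation complex to drill out short
geodesics and exceptional fibres of large order. We take all of these ideas from
them, and Proposition~\ref{p:fp} is a two-dimensional counterpart of their
factorization theorems. They also pass from finitely generated to finitely
presented groups, following a suggestion of Button, and Liu \cite{Liu} proved an
analogue of Theorem~\ref{t:intro1} for torsion-free Kleinian groups of bounded
covolume.

Two lemmas make the present proof short. Lemma~\ref{l:round} constructs the lift
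by rounding angles. Its use of Dirichlet's principle is modelled on rectification
in additive number theory \cite{BLR}, and the way triangles are cut up before
applying it is familiar from Dunwoody's tracks \cite{Dun}. Lemma~\ref{l:linear}
embeds all the Dehn extensions in the single group $\GL$, after which finite
generation costs nothing more than finite presentation. Proving that a
representation of an amalgam is faithful by computing a leading coefficient is a
known method; see \cite{Shalen} and, for a construction close to ours,
\cite[\S2]{DT}.

Section~\ref{s:statement} contains the precise statements and the idea of the
proof. Sections~\ref{s:space}--\ref{s:fp} treat finitely presented groups, and
Section~\ref{s:linear} removes that assumption. Theorem~\ref{t:intro1} is deduced
in Section~\ref{s:discrete}.

\section{Statement of the factorization theorems}\label{s:statement}

All orbifolds are orientable, two-dimensional and of finite type. We refer to all
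ends as punctures. An orbifold is \emph{hyperbolic} if it is the quotient of the
hyperbolic plane $\HH$ by a finitely generated Fuchsian group.

Let $\bar p=(p_1,\dots,p_k)$ be distinct punctures of an orbifold $\OO$. Choose a
simple loop $u_j\in\pi_1(\OO)$ around $p_j$ and put $P_j=\langle u_j\rangle$.
Given integers $\bar n=(n_1,\dots,n_k)$ with $n_j\geq2$, filling in each $p_j$
with a cone point of order $n_j$ gives an orbifold $\OO_{\bar n}$ and a quotient
map $\pi_{\bar n}\colon\pi_1(\OO)\to\pi_1(\OO_{\bar n})$. \emph{We always assume
that $\OO_{\bar n}$ is hyperbolic.}

The group $\pi_1(\OO)$ can then be realized as a Fuchsian group in which each
$p_j$ is a cusp. Indeed, suppose $k\ge1$. If $\chi(\OO_{\bar n})\le0$, then
$\chi(\OO)<0$ and we take a structure of finite area. Otherwise
$\pi_1(\OO_{\bar n})$ is finite, $k=1$ and $\OO$ is an annulus, and we take a
cyclic parabolic group. In particular $P_j\cong\Z$.

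Given groups $\bar A=(A_1,\dots,A_k)$ and embeddings $P_j\to A_j$, we write
$\pi_1(\OO)*_{\bar p}\bar A$, as in \cite{Liang}, for the result of amalgamating
$\pi_1(\OO)$ with each $A_j$ along $P_j$.

\begin{definition}
The \emph{Dehn extension} with denominator $q\ge1$ is
\[
\Lambda_q(\bar n)=\big\langle\,\pi_1(\OO),\,t_1,\dots,t_k\ \big|\
[t_j,u_j]=1,\ \ t_j^{\,q}=u_j^{n_j}\quad(1\le j\le k)\,\big\rangle .
\]
Let $\hat\pi_{\bar n}\colon\Lambda_q(\bar n)\to\pi_1(\OO_{\bar n})$ be the
extension of $\pi_{\bar n}$ that kills every $t_j$.
\end{definition}

Conjugating or inverting a $u_j$ changes this group and this map only by an
isomorphism fixing $\pi_1(\OO)$.

\begin{lemma}\label{l:form}
We have $\Lambda_q(\bar n)=\pi_1(\OO)*_{\bar p}\bar A$ with
$A_j\cong\Z\oplus\Z/\gcd(q,n_j)\Z$. Up to an isomorphism fixing $\pi_1(\OO)$,
this amalgam depends on $\bar n$ only modulo $q$.
\end{lemma}

\begin{proof}
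Take $A_j=\Z^2/\langle(n_j,-q)\rangle$, with generators $u_j,t_j$. The element
$u_j$ has infinite order in $A_j$. Replacing the generator $t_j$ by $t_ju_j$
replaces $n_j$ by $n_j+q$ in the presentation.
\end{proof}

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated group. There are positive integers $N$ and $q$,
depending only on $G$, such that for all $\OO$, $\bar p$ and $\bar n$ with every
$n_j\ge N$, every homomorphism $f\colon G\to\pi_1(\OO_{\bar n})$ has the form
$f=\hat\pi_{\bar n}\circ\tilde f$ for a homomorphism
$\tilde f\colon G\to\Lambda_q(\bar n)$.
\end{theorem}

This contains both versions of Liang's factorization theorem
\cite[Theorems 2.4 and 2.5]{Liang}, in which the threshold was also allowed to
depend on $\OO$.

\begin{corollary}\label{c:liang}
Fix a finitely generated group $G$, an orbifold $\OO$ and punctures $\bar p$.
\begin{enumerate}
\item If all $n_j$ are large enough, every homomorphism
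$G\to\pi_1(\OO_{\bar n})$ factors through an extension of $\pi_{\bar n}$ to some
$\pi_1(\OO)*_{\bar p}\bar A$ with $A_j\cong\Z\oplus\Z/a_j\Z$.
\item Let $f_i\colon G\to\pi_1(\OO_{\bar n_i})$ be homomorphisms, where every
coordinate of $\bar n_i$ tends to infinity. Then there is one amalgam of this
form such that, for infinitely many $i$, the map $f_i$ factors through an
extension of $\pi_{\bar n_i}$ to that amalgam.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} and Lemma~\ref{l:form}. For (2), first pass to a
subsequence on which $\bar n_i$ is constant modulo $q$.
\end{proof}

\begin{remark}
Neither here nor in \cite{Liang} is $P_j$ required to be a direct summand of
$A_j$, and with that requirement (2) would be false. Let $\OO$ be the
thrice-punctured sphere, let $\bar n=(n,n,n)$ with $n\ge5$ prime, and let
$G=\langle x,y,z\mid x^2y^2z^2\rangle$. Sending $x,y,z$ to the elements
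$\pi_{\bar n}(u_j)^{(n+1)/2}$, where $u_1u_2u_3=1$, defines a surjection $f$ onto
$\pi_1(\OO_{\bar n})$. If $A_j=P_j\oplus\Z/a_j\Z$ with $1\le a_j<n$, every
extension of $\pi_{\bar n}$ kills the finite summands. So $f$ would factor through
the free group $\pi_1(\OO)$. But every image of $G$ in a free group is cyclic
\cite{Lyndon}.
\end{remark}

Here is the idea of the proof. Remove a large disc about each lift to $\HH$ of
the $k$ cone points, and divide each boundary circle by a rotation of order $q$.
To lift $f$, it suffices to map the universal cover of a presentation complex
equivariantly into the resulting space. We start with geodesic triangles in $\HH$
and reroute each edge wherever it crosses a disc. The angle of each crossing may
be changed by a multiple of $2\pi/q$, and we need the changes to cancel around
every intersection of a triangle with a disc. There may be arbitrarily many such
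intersections. However, in each triangle at most one of them involves all three
sides, and the pigeonhole principle handles those. The others are so thin in total
that a suitable rounding rule treats their two sides alike.

\section{The space $Y_q$}\label{s:space}

Suppose $k\ge1$ and $n_j\ge N\ge7$ for all $j$. Write $\OO_{\bar n}=\HH/Q$ with
$Q=\pi_1(\OO_{\bar n})$, and let $\mathcal C\subset\HH$ be the preimage of the $k$
new cone points. It is a finite union of $Q$-orbits, hence locally finite. Define
$R>0$ by $\cosh R=N/2\pi$, so that a disc of radius $R$ has area $N-2\pi$.

\begin{lemma}\label{l:discs}
The closed discs of radius $R$ about the points of $\mathcal C$ are disjoint.
\end{lemma}

\begin{proof}
If $\mathcal C$ has more than one point, choose distinct $c,c'\in\mathcal C$ at
minimal distance $d$. This is possible because there are finitely many orbits. Let
$g\in Q$ be the rotation about $c$ through $2\pi/n_j$, for the appropriate $j$.
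Then $gc'\in\mathcal C\setminus\{c'\}$, so
\[
\sinh\frac d2\ \le\ \sinh\frac{d_\HH(c',gc')}2\ =\ \sinh d\,\sin\frac{\pi}{n_j}
\ <\ \frac{2\pi}{N}\sinh\frac d2\cosh\frac d2 .
\]
Hence $d/2>R$.
\end{proof}

From now on angles are measured counterclockwise in full turns, so that a circle
in $\HH$ is a copy of $\R/\Z$. For $0<r<R$, let $Y$ be the complement in $\HH$ of
the open discs of radius $r$ about $\mathcal C$. Form $Y_q$ from $Y$ by
identifying points of the same boundary circle whose angles differ by a multiple
of $1/q$. The group $Q$ acts on $Y$ and on $Y_q$.

\begin{lemma}\label{l:lift}
Let $f\colon G\to Q$ be a homomorphism, and let $G$ act on a simply connected
complex $\widetilde X$. If there is a continuous $f$-equivariant map
$\widetilde X\to Y_q$, then $f$ factors through
$\hat\pi_{\bar n}\colon\Lambda_q(\bar n)\to Q$.
\end{lemma}

\begin{proof}
For a group $H$ acting on a connected complex $Z$, let $\Pi(Z)$ be the group of
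pairs $(h,\tilde h)$, where $h\in H$ and $\tilde h$ is a lift of the action of $h$
to the universal cover of $Z$. Equivalently, $\Pi(Z)$ is the fundamental group of
the Borel construction $(EH\times Z)/H$. Lift the given map to a map $\phi$ into
the universal cover of $Y_q$. For $g\in G$ there is a unique lift $\tilde g$ of
$f(g)$ with $\phi\circ g=\tilde g\circ\phi$, and $g\mapsto(f(g),\tilde g)$ is a
homomorphism $G\to\Pi(Y_q)$ over $f$. It remains to identify $\Pi(Y_q)\to Q$ with
$\hat\pi_{\bar n}$.

The orbifold $Y/Q$ is $\OO$ with neighbourhoods of the $p_j$ removed. Thus
$\Pi(Y)=\pi_1(\OO)$, and its projection to $Q$ is $\pi_{\bar n}$. Using collars,
we may view $Y_q$ as $Y$ with the mapping cylinder of $\R/\Z\to\R/\frac1q\Z$
attached along each boundary circle. The stabilizer of a circle over the $j$-th
cone point is $C_j=\frac1{n_j}\Z/\Z$. For the action of $C_j$,
\[
\Pi\big(\R/\tfrac1q\Z\big)=\big\{(h,x)\in C_j\times\R\ :\ x\equiv h \bmod \tfrac1q\Z\big\}.
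\]
This abelian group is generated by $u_j=(\frac1{n_j},\frac1{n_j})$ and
$t_j=(0,\frac1q)$, subject only to $q\,t_j=n_ju_j$. Its subgroup $\Pi(\R/\Z)$ is
generated by $u_j$, and $t_j$ projects trivially to $Q$. Van Kampen's theorem,
applied to the Borel construction of $Y_q$, now gives
$\Pi(Y_q)=\Lambda_q(\bar n)$ with projection $\hat\pi_{\bar n}$.
\end{proof}

\section{Rounding angles}\label{s:round}

Fix $\ell\ge1$ and put
\begin{equation}\label{e:constants}
M=64^\ell,\qquad q=2\cdot M!,\qquad N=26\,\ell M .
\end{equation}
A \emph{cell} with $m\in\{1,2,3\}$ sides is a tuple $(x_1,\dots,x_m;\epsilon)$,
where $x_i\in\R/\Z$, $\epsilon\ge0$ is real, and
$x_1+\dots+x_m+\epsilon=0$ in $\R/\Z$.

\begin{lemma}\label{l:round}
Consider a finite list of cells, at most $\ell$ of which have three sides, and
whose numbers $\epsilon$ have sum less than $1/(8M)$. There is an odd function
$\delta\colon\R/\Z\to\R$ such that $\delta(x)\equiv x\bmod\frac1q\Z$ for all $x$,
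and such that every cell in the list satisfies
\begin{equation}\label{e:zero}
\delta(x_1)+\dots+\delta(x_m)+\epsilon=0\quad\text{in }\R .
\end{equation}
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$. At most $3\ell$ angles occur
in three-sided cells. By Dirichlet's pigeonhole argument there is an integer $a$
with $1\le a\le4^{3\ell}=M$ such that $\|ax\|<1/4$ for each of these angles $x$.

To each two-sided cell assign the closed arc of $\R/\Z$ that starts at $ax_1$ and
has length $a\epsilon$. It ends at $-ax_2$. These arcs and their negatives have
total length less than $1/4$, so there is $\theta\in(\frac14,\frac12)$ such that
none of the arcs contains $\theta$ or $-\theta$. Define
$\sigma\colon\R/\Z\to\R$ by
\[
\sigma(y)=\begin{cases} y, & -\theta\le y\le\theta,\\
y-\frac12, & \theta<y<1-\theta .\end{cases}
\]
This function is odd, has slope $1$ away from $\pm\theta$, and satisfies
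$\sigma(y)\equiv y\bmod\frac12\Z$. Put $\delta(x)=\sigma(ax)/a$. Then $\delta$ is
odd and $\delta(x)\equiv x\bmod\frac1{2a}\Z$. Since $2a$ divides $q$, it remains
only to check \eqref{e:zero}.

If $m=2$, the arc of the cell avoids $\pm\theta$, so
\[
-\sigma(ax_2)=\sigma(ax_1+a\epsilon)=\sigma(ax_1)+a\epsilon .
\]
If $m=1$ or $m=3$, then $\|ax_i\|<1/4$ for all $i$; when $m=1$ this holds because
$\|ax_1\|\le a\epsilon<1/8$. Hence $\sigma(ax_i)$ is the representative of $ax_i$
in $(-\frac14,\frac14)$. So $\sum_i\sigma(ax_i)+a\epsilon$ is an integer of
absolute value less than $\frac34+\frac18$, and is therefore zero.
\end{proof}

\section{Finitely presented groups}\label{s:fp}

\begin{proposition}\label{p:fp}
Let $G$ be the fundamental group of a finite simplicial 2-complex $X$ with
$\ell\ge1$ triangles. Then Theorem~\ref{t:main} holds for $G$, with $N$ and $q$ as
in \eqref{e:constants}.
\end{proposition}

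\begin{proof}
We may assume $k\ge1$. Let $f\colon G\to Q$ be given and let $\widetilde X$ be the
universal cover of $X$. By Lemma~\ref{l:lift}, it suffices to construct an
$f$-equivariant map $\widetilde X\to Y_q$ for some radius $r$.

\smallskip
\emph{Step 1: straightening.}
By Lemma~\ref{l:discs}, the complement of the closed $R$-discs about $\mathcal C$
is a nonempty open $Q$-invariant set. Map the vertices of $\widetilde X$
equivariantly into it. The vertices of a simplex lie in distinct $G$-orbits, so
for a generic choice each edge has distinct endpoints and each triangle has
non-collinear vertices. Extend equivariantly to $\widetilde X\to\HH$, sending
edges and triangles homeomorphically to geodesic segments and geodesic triangles.
Let $T_1,\dots,T_\ell$ be the images of representatives of the orbits of
triangles.

\smallskip
\emph{Step 2: choosing the radius.}
For $0<r<R$, let $\alpha(r)$ be the sum, over all $i$ and all $c\in\mathcal C$, of
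the fraction of the circle of radius $r$ about $c$ that lies in $T_i$. The
$R$-discs are disjoint, so integration in polar coordinates gives
\[
\int_0^R\alpha(r)\,2\pi\sinh r\,dr\ \le\ \sum_{i=1}^\ell{\rm Area}(T_i)\ <\ \pi\ell .
\]
On the other hand, $\int_0^R2\pi\sinh r\,dr=N-2\pi>8\pi\ell M$. Hence
$\alpha(r)<1/(8M)$ on a set of positive measure. Choose $r$ in this set so that no
edge is tangent to a circle of radius $r$ about a point of $\mathcal C$; this
excludes only finitely many values. Below, a \emph{disc} is a closed $r$-disc
about a point of $\mathcal C$.

\smallskip
\emph{Step 3: the cells.}
Suppose a disc $D$ meets $T_i$; there are finitely many such pairs. The disc
contains no vertex of $T_i$, and it is not contained in $T_i$ because
$\alpha(r)<1$. So $T_i\cap D$ is a convex region bounded alternately by $m$ chords
of $D$ and $m$ arcs of $\partial D$, where $m\in\{1,2,3\}$ is the number of sides
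of $T_i$ that meet $D$.

Define the \emph{angle} of an oriented chord from $y$ to $y'$ to be
$y'-y\in\R/\Z$. Traverse the boundary of $T_i\cap D$ counterclockwise. Let
$x_1,\dots,x_m$ be the angles of its chords and let $\epsilon$ be the total
angular length of its arcs. Since the boundary is a closed curve,
$(x_1,\dots,x_m;\epsilon)$ is a cell. The numbers $\epsilon$ of all these cells
add up to $\alpha(r)$.

For each $i$, at most one disc meets all three sides of $T_i$. Indeed, two
disjoint discs are strictly separated by a geodesic line. If both met every side,
then any two of the three vertices would lie in opposite open half-planes of this
line, which is impossible. Thus Lemma~\ref{l:round} applies to our cells and
provides a function $\delta$.

\smallskip
\emph{Step 4: the map to $Y_q$.}
On the part of $\widetilde X$ that maps into $Y$, compose with $Y\to Y_q$. Suppose
an edge crosses a disc $D$ in a chord from $y$ to $y'$ of angle $x$. Send this
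part of the edge to the path in the circle $\partial D/\frac1q\Z\subset Y_q$ that
starts at the image of $y$ and turns uniformly through $\delta(x)$. This path ends
at the image of $y'$, because $\delta(x)\equiv x\bmod\frac1q\Z$. The rule does not
depend on the orientation of the edge, because $\delta$ is odd. It is equivariant,
because $Q$ preserves angles.

The boundary of each region $T_i\cap D$ is now mapped to a loop in the circle
$\partial D/\frac1q\Z$. Its total turning is
$\delta(x_1)+\dots+\delta(x_m)+\epsilon=0$. So the loop is null-homotopic in that
circle, and the map extends over the region. Since $G$ acts freely on the
triangles of $\widetilde X$, translating these extensions completes the required
map.
\end{proof}

\section{Linearity and the proof of Theorem \ref{t:main}}\label{s:linear}

\begin{lemma}\label{l:linear}
Every Dehn extension $\Lambda_q(\bar n)$ embeds in $\GL$.
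\end{lemma}

\begin{proof}
Realize $\Gamma=\pi_1(\OO)$ as a Fuchsian group in which the $p_j$ are cusps, and
regard it as a subgroup of ${\rm SO}(2,1)$ acting on
$(\R^3,\langle\cdot,\cdot\rangle)$. Each $u_j$ lies in a unipotent one-parameter
subgroup $\{u_j^\tau\}_{\tau\in\R}$ fixing a nonzero null vector $v_j$. Two null
vectors in $\R^3$ are orthogonal only if they are proportional. The cusps $p_j$
are distinct, and the stabilizer of $\R v_j$ in $\Gamma$ is $P_j$. Therefore, for
$\gamma\in\Gamma$,
\begin{equation}\label{e:nonzero}
\langle v_i,\gamma v_j\rangle\ne0\quad\text{unless $i=j$ and $\gamma\in P_j$.}
\end{equation}

Adjoin a unit vector $e$ orthogonal to $\R^3$ and fixed by ${\rm SO}(2,1)$, and
extend the form bilinearly to $\C^4$. For $s\in\C$, the vector $w_j=e+sv_j$
satisfies $\langle w_j,w_j\rangle=1$ and is fixed by every $u_j^\tau$. Hence
$B_j\colon z\mapsto\langle w_j,z\rangle w_j$ is an idempotent commuting with every
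$u_j^\tau$. Let $\zeta$ be a primitive $q$-th root of unity. Let $\rho_s$ be the
inclusion on $\Gamma$, and put $\rho_s(t_j)=u_j^{n_j/q}(I+(\zeta-1)B_j)$. Then
\begin{equation}\label{e:power}
\rho_s(t_j)^b=u_j^{bn_j/q}\big(I+(\zeta^b-1)B_j\big).
\end{equation}
So the defining relations hold and $\rho_s$ is a representation of
$\Lambda_q(\bar n)$. As a polynomial in $s$, the matrix \eqref{e:power} has degree
at most two, and its coefficient of $s^2$ is the map
$z\mapsto(\zeta^b-1)\langle v_j,z\rangle v_j$.

Let $g\in\Lambda_q(\bar n)\setminus\Gamma$, and write
\[
g=\gamma_0\,t_{j_1}^{b_1}\,\gamma_1\cdots t_{j_m}^{b_m}\,\gamma_m,
\qquad\gamma_i\in\Gamma,\quad 0<b_i<q,
\]
with $m\ge1$ minimal. By minimality, $\gamma_i\notin P_{j_i}$ whenever
$j_i=j_{i+1}$. The coefficient of $s^{2m}$ in $\rho_s(g)$ is the map
\[
z\ \longmapsto\ \prod_{i=1}^m(\zeta^{b_i}-1)\cdot
\prod_{i=1}^{m-1}\langle v_{j_i},\gamma_iv_{j_{i+1}}\rangle\cdot
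\langle v_{j_m},\gamma_mz\rangle\;\gamma_0v_{j_1},
\]
which is nonzero by \eqref{e:nonzero}. So $\rho_s(g)=I$ for only finitely many
$s$. Since $\Lambda_q(\bar n)$ is countable and $\rho_s$ is faithful on $\Gamma$,
some $\rho_s$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We begin with a standard use of Hilbert's basis theorem (compare
\cite[Theorem B1]{BMR}). Write $G=\langle g_1,\dots,g_d\mid r_1,r_2,\dots\rangle$.
The solution sets in $\GL^d$ of the systems $r_1=\dots=r_m=1$ form a descending
chain of Zariski closed sets, which stabilizes. Hence there are a finitely
presented group $G_0$ and an epimorphism $\eta\colon G_0\to G$ such that every
homomorphism $G_0\to\GL$ factors through $\eta$.

Let $N$ and $q$ be the constants given by Proposition~\ref{p:fp} for $G_0$. Given
$f\colon G\to\pi_1(\OO_{\bar n})$ with all $n_j\ge N$, there is
$f_0\colon G_0\to\Lambda_q(\bar n)$ with
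$\hat\pi_{\bar n}\circ f_0=f\circ\eta$. By Lemma~\ref{l:linear} and the choice of
$G_0$, we have $f_0=\tilde f\circ\eta$ for some
$\tilde f\colon G\to\Lambda_q(\bar n)$. Since $\eta$ is onto,
$\hat\pi_{\bar n}\circ\tilde f=f$.
\end{proof}

\section{Discrete representations into $\PSL$}\label{s:discrete}

The full form of Theorem~\ref{t:intro1} is the following
\cite[Theorem 10.1]{Liang}.

\begin{theorem}\label{t:finite}
For every finitely generated group $G$ there is a finite set $\mathcal F$ of
amalgams $\pi_1(\OO)*_{\bar p}\bar A$, with $\chi(\OO)<0$ and
$A_j\cong\Z\oplus\Z/a_j\Z$, such that every discrete representation
$f\colon G\to\PSL$ is a composition
\[
G\longrightarrow\pi_1(\OO)*_{\bar p}\bar A\longrightarrow\pi_1(\OO_{\bar n})
\longrightarrow\PSL .
\]
Here the amalgam belongs to $\mathcal F$, the second map extends $\pi_{\bar n}$,
and the third map is discrete and faithful.
\end{theorem}

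\begin{proof}
Let $G$ have $d$ generators, and take $N$ and $q$ from Theorem~\ref{t:main}. The
image $f(G)$ lies in a non-elementary Fuchsian group $Q$ with at most $d+2$
generators. Indeed, if $f(G)$ is non-elementary, take $Q=f(G)$. Otherwise some
half-plane is disjoint from its translates under the nontrivial elements of
$f(G)$. Adjoin a rank two Schottky group defined by four half-planes inside it;
the result is discrete by ping-pong.

Let $\HH/Q$ have genus $g$, with $b$ punctures, $m$ cone points and Euler
characteristic $\chi<0$. By Selberg's lemma, $Q$ has a torsion-free subgroup of
some finite index $h$. By Schreier's formula, this subgroup is generated by
$1+h(d+1)$ elements. It is the fundamental group of a surface of Euler
characteristic $h\chi$, so its first Betti number is at least $1-h\chi$. Hence
\[
2g-2+b+\frac m2\ \le\ -\chi\ \le\ d+1 .
\]

Replace all cone points of $\HH/Q$ of order at least $N$ by punctures $\bar p$,
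and call the result $\OO$. Then $\HH/Q=\OO_{\bar n}$ and $\chi(\OO)\le\chi<0$. The
inequality bounds $g$, $b$ and $m$, and the cone points of $\OO$ have order less
than $N$. So only finitely many pairs $(\OO,\bar p)$ occur as $f$ varies. By
Lemma~\ref{l:form}, each pair gives at most $q^k$ amalgams $\Lambda_q(\bar n)$, up
to isomorphisms fixing $\pi_1(\OO)$. Let $\mathcal F$ consist of these amalgams.
Theorem~\ref{t:main} gives the first two maps, and the third is the inclusion of
$Q$.
\end{proof}

\begin{remark}
In \cite[\S10]{Liang}, this theorem is combined with the work of Reinfeldt and
Weidmann on hyperbolic groups to construct Makanin--Razborov diagrams for discrete
representations, and to show that $\PSL$-discrete limit groups are finitely
presented with finitely generated abelian subgroups. Those deductions are
independent of how the theorem is proved, and we do not repeat them.
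\end{remark}

\end{document}
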